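\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Rev}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\title[Foliations across two Lagrange necks]{A short construction of the finite energy foliations across the first two Lagrange necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu and Salom\~ao proved that, for small mass ratios, the planar circular restricted three-body problem has a $3-2-3-2$ finite energy foliation slightly above the second Lagrange value, and that both Lyapunov orbits have infinitely many homoclinic orbits. We give a shorter proof of this theorem and of its companions at lower energies. The index estimate is a count of focal points, and the contact form is obtained by truncating one function. Both rest on an elementary inequality for the radial force. The argument needs no KAM torus, no elliptic-hyperbolic coordinates and no numerical evaluation of normal form coefficients.
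\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the planar circular restricted three-body problem, a massless particle moves in the field of two primaries, the Earth and the Moon. At low energy it can be trapped near either one. At the first Lagrange value a neck opens between the two regions, and at the second a neck opens from the Moon to the exterior. Liu and Salom\~ao \cite{LS} proved that finite energy foliations organize the flow throughout this range when the mass ratio $\mu$ is small. The obstacle is that the limit $\mu\to0$ is singular. The Earth side tends to the rotating Kepler problem, the rescaled Moon side tends to Hill's lunar problem, and the first neck belongs to both. This suggests a question:

\medskip
\emph{How much must one know about this singular limit in order to construct the foliations?}
\medskip

We show that one radial inequality and some Sturm theory are enough to pass from the limiting problems to small $\mu$. This gives simpler proofs of the three theorems of \cite{LS}, in their full strength.

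In rotating coordinates $p,q\in\C$, with $\omega_0=\sum dp_j\wedge dq_j$, the Hamiltonian is
\[
H=\tfrac12|v|^2+U(q),\qquad v=p+iq,\qquad U=-\frac{1-\mu}{|q-q_e|}-\frac{\mu}{|q-q_m|}-\frac12|q|^2,
\]
where $q_e=-\mu$ and $q_m=1-\mu$. Its vector field $X$ is
\begin{equation}\label{eq:motion}
\dot q=v,\qquad \dot v=2iv-\nabla U.
\end{equation}
The flow is reversed by $\Rev(p,q)=(-\bar p,\bar q)$. The equilibria next to the Moon are $l_1$, which faces the Earth, and $l_2$. Their energies are $L_1<L_2$. We put $\eta=(\mu/3)^{1/3}$.

The motion near the necks was analyzed by Conley \cite{Con68,Con69}, and McGehee \cite{McG} found homoclinic orbits on the Earth side by an area argument. The contact property up to slightly above $L_1$ is due to Albers, Frauenfelder, van Koert and Paternain \cite{AFKP}. Finite energy foliations were introduced by Hofer, Wysocki and Zehnder \cite{HWZ98,HWZ03}. Liu and Salom\~ao gave a general existence criterion in \cite{LS25} and proved the convexity of Hill's problem in \cite{LS26}.

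Two later preprints \cite{LSB,Ret} establish Birkhoff's conjecture below $L_1$ for all mass ratios. The first uses interval arithmetic and also obtains a $3-2-3$ foliation slightly above $L_1$. It announces a direct estimate of the transverse rotation near the heavy primary, which we have not compared with ours. The results announced in these preprints do not concern the second neck.

\subsection{The regularized chambers}
Collisions are always regularized. For $E<L_1$, the level $H=E$ has two bounded components $\M^e,\M^m\cong\RP^3$. For $E$ slightly above $L_i$, the $i$-th neck contains a dividing sphere $\Sp_i$, whose equator is the Lyapunov orbit $P_i$. We then write $\M^e$ and $\M^m$ for the compact \emph{chambers} around the primaries cut out by these spheres, and we set $\M^1=\M^e\cup\M^m$. Thus $\M^e\cap\M^m=\Sp_1$, and $\partial\M^1=\Sp_2$ when $E>L_2$. Precise definitions are in Section~\ref{sec:problem}.

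We write $\A(P)$ for the action of a periodic orbit. If $P$ is contractible, $\rho(P)$ is its transverse rotation number in a global frame on the double cover. The inequality $\rho(P)>1$ means that the Conley--Zehnder index is at least $3$. A \emph{retrograde orbit} projects to a simple closed curve which turns counterclockwise around a primary.

\subsection{Global sections below $L_1$}
\begin{thm}\label{thm:A}
Let $\mu>0$ be small enough and $E\le L_1$. Then $\rho>1$ for all contractible periodic orbits in the regular parts of $\M^e$ and $\M^m$. If $E<L_1$, both components have the following properties.
\begin{enumerate}
\item[(i)] Each periodic orbit transversely isotopic to a Hopf fiber, and in particular each Birkhoff retrograde orbit $P_3$, is the binding of a rational open book of disk-like global surfaces of section.
\item[(ii)] The orbit through a fixed point of the return map and $P_3$ form a positive Hopf link. This link is the binding of an open book of annulus-like global surfaces of section.
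\end{enumerate}
\end{thm}

\subsection{Foliations with one and two open necks}
Consider a chamber with $l\in\{1,2\}$ boundary spheres and a retrograde orbit $P_3$. A $2-3$ foliation ($l=1$) or $2-3-2$ foliation ($l=2$) is the projection of a finite energy foliation whose binding consists of $P_3$ and the boundary Lyapunov orbits. Its leaves are the boundary hemispheres, $l$ families of planes asymptotic to $P_3^2$, and one rigid cylinder from $P_3^2$ to each Lyapunov orbit. All leaves are transverse to the flow. Such foliations of both chambers, for one contact form and one almost complex structure, make up a $3-2-3$ or $3-2-3-2$ foliation of $\M^1$. Orbits are always counted geometrically.

\begin{thm}\label{thm:B}
Let $\mu>0$ be small enough and $L_1<E<L_2$. Then $\M^1$ has a $3-2-3$ foliation bound by $P_1$ and two retrograde orbits $P_3^e,P_3^m$. Moreover, for each chamber $N$:
\begin{enumerate}
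\item[(i)] $N$ contains infinitely many periodic orbits and infinitely many orbits homoclinic to $P_1$.
\item[(ii)] Unless the stable and unstable branches of $P_1$ pointing into $N$ coincide, $N$ contains infinitely many transverse homoclinics to $P_1$ and a compact invariant set of positive topological entropy.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:C}
There exist $\epsilon_0,\mu_*>0$ with the following property. If $0<\mu<\mu_*$ and $L_2<E<L_2+\epsilon_0\eta^2$, then $\M^1$ has a $3-2-3-2$ foliation bound by $P_1,P_2$ and two retrograde orbits $P_3^e,P_3^m$. Statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:B} hold in both chambers, and:
\begin{enumerate}
\item[(iii)] $\A(P_1)>\A(P_2)$.
\item[(iv)] $\M^1$ contains infinitely many orbits homoclinic to $P_2$.
\item[(v)] If some orbit in $\M^1$ is heteroclinic between $P_1$ and $P_2$, then $\M^1$ contains infinitely many transverse heteroclinics in each direction.
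\end{enumerate}
\end{thm}

\subsection{Idea of the proof}
We use the same three outside inputs as \cite{LS}: the foliation criterion of \cite{LS25}, the convexity theorem of \cite{LS26}, and Moser's normal form. No result of \cite{LS} is used. The plan of verifying the criterion chamber by chamber is theirs, and we simplify each step.

\emph{Indices.} Focal points cannot cancel, so an orbit with $\rho\le1$ has few of them. Every orbit of the limiting problems, equilibria included, has infinitely many. Hence orbits with $\rho\le1$ have bounded periods and must shrink to an equilibrium. On the Earth side this contradicts $\oint\nabla U\,dt=0$. This argument replaces the KAM torus, McGehee's coordinates, and the sector and wedge analysis of \cite{LS}.

\emph{Contact form.} We use the radial primitive of \cite{AFKP} around both primaries. Near a neck it differs from a local model by an exact form $dg$, and we truncate the \emph{values} of $g$. The new form is pointwise a convex combination of positive ones, however large $g$ is. This replaces the two-stage interpolation and the numerical appendix of \cite{LS}. The Liouville flow then identifies the contact structure.

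\emph{Orbits.} A one-parameter version of Birkhoff's shooting \cite{Bir} gives both retrograde orbits. A single area argument, in the manner of \cite{McG,HWZ03}, gives the homoclinics of both Lyapunov orbits. From \cite{LS} we borrow the rotationally symmetric hemispheres, the pairing of a spiral with its mirror image, and the flight time argument and case division for heteroclinics. The spiral itself goes back to Conley \cite{Con69}; see also \cite{dPS}.

\section{The foliation criterion}
Let $\xi_0$ be the standard contact structure on $\RP^3$. It is induced on the space of lines through $0\in\R^4$ by any antipodally symmetric star-shaped hypersurface. A \emph{$2$-disk} for a knot is an immersed disk with embedded interior whose boundary covers the knot twice. A Hopf fiber has self-linking number $-\frac12$. It has a $2$-disk whose characteristic foliation has just one singular point, which is positive and nicely elliptic. We call such a disk \emph{standard}. An almost complex structure on $\R\times M$ is \emph{adapted} to a contact form $\alpha$ if it is $\R$-invariant, sends the $\R$-direction to the Reeb field $X_\alpha$, and restricts to a $d\alpha$-compatible structure on $\ker\alpha$.

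We need the following case of \cite[Theorem~1.3]{LS25}.

\begin{thm}\label{thm:criterion}
Let $M\subset\RP^3$ be the complement of one or two disjoint smooth open balls. Let $\alpha$ be a contact form defining $\xi_0$, and let $J$ be adapted to it. Assume the following.
\begin{enumerate}
\item Each boundary sphere contains a hyperbolic orbit with $\rho=1$. The flow crosses the two hemispheres in opposite directions. They are projections of embedded finite energy $J$-holomorphic planes, which approach the orbit from opposite directions.
\item Some interior periodic orbit $P_3$ has self-linking number $-\frac12$ and a standard $2$-disk in the interior.
\item Every contractible periodic orbit in the interior has $\rho>1$.
\end{enumerate}
Then $M$ has a $2-3$ or $2-3-2$ foliation, bound by $P_3$ and the boundary orbits, for an adapted $J'$ which equals $J$ near $\partial M$.
\end{thm}

We also quote the standard behavior of such foliations at $P_3$. The planes approach $P_3^2$ with asymptotic winding number $1$, while $\rho(P_3^2)>1$. As a result, \emph{an orbit which converges to $P_3$ crosses each of these planes infinitely often}. See \cite[Section~5]{HWZ98}; the same property underlies \cite[Corollary~1.4]{LS25}.

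\begin{lem}\label{lem:page}
Let $\Pi$ be a plane of the foliation asymptotic to $P_3^2$. A forward orbit in $M\setminus P_3$ which misses $\Pi$ converges to a boundary orbit.
\end{lem}
\begin{proof}
Suppose that the orbit has an $\omega$-limit point off the binding. This point is not on a hemisphere, since the orbit stays in $M$. So it lies on an interior leaf, which the orbit crosses infinitely often, always positively. Close up longer and longer pieces of the orbit by short arcs near the point. The resulting loops have unbounded intersection number with that leaf and bounded intersection number with $\Pi$. But both numbers equal the linking number with $P_3^2$. Hence the $\omega$-limit set is a single binding orbit, and we have just recalled that it cannot be $P_3$.
\end{proof}

\section{The restricted problem for small mass ratio}\label{sec:problem}
\subsection{The two limiting problems}
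For $c\in\{e,m\}$, let $D_c$ be the closed disk of radius $d_c$ around $q_c$, where $d_e=1-\eta$ and $d_m=\eta$. Put $(\hat p,\hat q)=d_c^{-1}(p+iq_c,\,q-q_c)$ and $\hat v=\hat p+i\hat q$. After subtracting a constant and dividing by $d_c^2$, the Hamiltonian becomes
\[
\hat H=\tfrac12|\hat v|^2-\frac{m}{|\hat q|}+W(\hat q),\qquad W(0)=0.
\]
Time is unchanged. We write $h$ for the value of $\hat H$ corresponding to $E$.

For the Earth, $m\to1$ and $W\to-\frac12|\hat q|^2$ as $\mu\to0$. The convergence is smooth away from $\hat q=1$, and $W$ is uniformly bounded on the unit disk. The limit is the rotating Kepler problem.

For the Moon, we call $(\hat p,\hat q)$ \emph{Hill coordinates}. Here $m=3$ and
\begin{align*}
W&=-\tfrac12|\hat q|^2-(1-3\eta^3)\eta^{-2}\big(|1+\eta\hat q|^{-1}-1+\eta\hat q_1\big)\\
&=-\tfrac32\hat q_1^2+\eta\big(\hat q_1^3-\tfrac32\hat q_1\hat q_2^2\big)+O(\eta^2)
\end{align*}
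is analytic in $(\eta,\hat q)$. The limit is Hill's problem, whose equilibria at $\hat q=\mp1$ are saddle-centers. They continue to $l_1$ and $l_2$, with
\begin{equation}\label{eq:critical}
\hat H(l_1)=-\tfrac92-\eta+O(\eta^2),\qquad \hat H(l_2)=-\tfrac92+\eta+O(\eta^2).
\end{equation}
In particular $L_1=-\frac32-\frac92\eta^2+O(\eta^3)$ and $L_2-L_1=O(\eta^3)$.

In both limits the effective potential is
\begin{equation}\label{eq:limit}
\hat U=-\frac m{|\hat q|}-\frac12(m\hat q_1^2+k\hat q_2^2),\qquad (m,k)=(1,1)\ \text{ or }\ (3,0).
\end{equation}
For $h\le-\frac32m$, the only points of the level over the unit circle are equilibria. So the part over the closed unit disk is invariant. We call it the \emph{bounded part}.

We regularize by the Levi-Civita double cover $\hat q=z^2$, $\hat p=u/(2\bar z)$. The level $\hat H=h$ becomes the zero set of
\begin{equation}\label{eq:LC}
K=4|z|^2(\hat H-h)=\tfrac12\big|u+2i|z|^2z\big|^2+4|z|^2\big(W(z^2)-h\big)-4m.
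\end{equation}

\begin{thm}[{\cite[Proposition~2.6 and Corollary~2.7]{LS26}}]\label{thm:Hill}
Consider Hill's problem with $h\le-\frac92$. After a shear $(u,z)\mapsto(u+\nabla G(z),z)$, the regularized bounded part is convex, with definite second fundamental form at all regular points. All its nonconstant closed orbits have $\rho>1$.
\end{thm}

\subsection{The necks}
We apply the saddle-center normal form of Moser and R\"ussmann \cite{Mos,Rus,Gio} in Hill coordinates.

\begin{thm}\label{thm:Moser}
Near $l_i$ there are real-analytic coordinates $w=(x,y,\zeta)\in\R^2\times\C$, centered at $l_i$, defined on a fixed ball and analytic in $\eta$ near $0$, with the following properties. Put $I=\frac12(y^2-x^2)$ and $\zeta=\sqrt{2A}\,e^{i\vartheta}$. Then the symplectic form is $dy\wedge dx+dA\wedge d\vartheta$, and
\[
\hat H=F(I,A,\eta),\qquad F_I>0,\quad F_A>0,\qquad \Rev(x,y,\zeta)=(x,-y,\bar\zeta).
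\]
\end{thm}

The dependence on $\eta$ and the symmetry come with the construction by Lie series in \cite{Gio}, as is also observed in \cite{LS}. If $\pm\lambda,\pm i\omega$ are the eigenvalues, the only divisors are the nonzero numbers $j\lambda+ij'\omega$ with $j,j'\in\Z$. They are uniformly bounded below for complex $\eta$ near $0$, so the convergence is uniform. The generating functions are the unique nonresonant solutions of the homological equations. Hence they are odd under $\Rev$, and their flows commute with it.

In these coordinates the flow is
\begin{equation}\label{eq:neck}
\dot x=F_Iy,\qquad \dot y=F_Ix,\qquad \dot\vartheta=F_A .
\end{equation}
For $E$ slightly above $L_i$, the dividing sphere $\Sp_i$ is the part of the level where $x=0$. The flow crosses its hemispheres $\pm y>0$ in opposite directions. Its equator $P_i=\{x=y=0\}$ is hyperbolic and has $\rho=1$. It is the only periodic orbit of its level inside the chart. We write $B_i(a)=\{|w|<a\}$.

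\subsection{The radial estimate}
Let $\W=\{H\le L_1+\epsilon\eta^2\}$. Over $D_c$ we use polar coordinates $q-q_c=re^{i\theta}$.

\begin{lem}\label{lem:radial}
There is $c_0>0$ with the following property. Let $a>0$ be small and $0<b<a$. Then there is $c_1>0$ such that, for all small enough $\epsilon,\mu>0$ and a suitable choice of the sign of $(x,y)$:
\begin{enumerate}
\item[(i)] On $\W\cap(B_i(a)\setminus B_i(b))$ we have $x\ne0$. The part $x>0$ lies over $D_m$. The part $x<0$ lies over $D_e$ if $i=1$, and over neither disk if $i=2$.
\item[(ii)] At points of $\W$ over $D_c$ and outside $B_1(b)\cup B_2(b)$, we have $r<d_c$ and $\partial_rU-|v|\ge c_1\eta$. At those which lie in $B_i(a)$, we have $\partial_rU-|v|\ge c_0\eta|w|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=(d_c-r)/\eta$ be the depth of a point in $D_c$. We first show that, for given $\epsilon<1$ and small $\mu$,
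\begin{equation}\label{eq:radial}
\partial_rU-|v|\ge\eta\big(\tfrac12\sigma-2\sqrt\epsilon\big)\qquad\text{on $\W$ over $D_c$}.
\end{equation}
We use the elementary bounds
\[
R^{-2}-R\ge\frac{3(1-R)}R,\qquad R^2+\frac2R-3=\frac{(1-R)^2(R+2)}R\le\frac{3(1-R)^2}{R^2}\qquad(0<R\le1).
\]
Over $D_m$, take $R=|\hat q|=1-\sigma$. Then $\eta^{-1}\partial_rU\ge9\sigma/R-O(\eta)$ and
\begin{equation}\label{eq:speedM}
|\hat v|^2\le3\hat q_1^2+6/R-9+3\epsilon\le9\sigma^2/R^2+3\epsilon,
\end{equation}
which gives \eqref{eq:radial}.

Over $D_e$, put $t=1+\sigma$ and $s=1-r=\eta t$. Let $r'\ge s$ be the distance to the Moon. From $U=-\frac{1-\mu}r-\frac\mu{r'}-\frac12r^2+\mu r\cos\theta-\frac12\mu^2$ we get
\begin{equation}\label{eq:speedE}
\partial_rU\ge(1-\mu)\frac{3s}r-\frac{3\eta^3}{s^2}-2\mu,\qquad
|v|^2\le\frac{3s^2}{r^2}+\eta^2\Big(\frac{6\eta}{r'}-9+3\epsilon\Big).
\end{equation}
If $t\ge2$, then $|v|\le\sqrt3\,s/r$ and $3\eta^3/s^2\le\frac38s$, so $\partial_rU-|v|\ge s/2$. If $1\le t\le2$, then up to errors $O(\eta)$,
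\[
\eta^{-1}\partial_rU\ge3t-3t^{-2}\ge5\sigma,\qquad \eta^{-2}|v|^2\le3t^2+6/t-9+3\epsilon\le9\sigma^2+3\epsilon .
\]
This proves \eqref{eq:radial}.

Now let $\sigma,\epsilon,\mu\to0$. Over $D_m$, \eqref{eq:speedM} forces $\hat v\to0$ and $\hat q\to\pm1$. Over $D_e$, \eqref{eq:speedE} forces $v/\eta\to0$ and $r'/\eta\to1$. Since also $s/\eta\to1$, the point tends to $l_1$ in Hill coordinates. Hence, outside $B_1(b)\cup B_2(b)$, the depth $\sigma$ has a positive lower bound which depends only on $b$. With \eqref{eq:radial}, this proves the first part of (ii).

Finally, use Hill coordinates and let $\chi=\hat q_1-\hat q_1(l_i)$. For $\eta=0$ the quadratic part of $\hat H$ at $l_i$ is
\[
\tfrac12|\hat v|^2+\tfrac32\hat q_2^2-\tfrac92\chi^2=\tfrac\lambda2(y^2-x^2)+\tfrac\omega2|\zeta|^2 .
\]
It is nonpositive on a double cone, and each of $\chi$ and $x$ separates the two halves of this cone. If $a$, $\eta$ and $\epsilon/b^2$ are small, the points of $\W\cap(B_i(a)\setminus B_i(b))$ have directions close to the cone. So $|x|$ and $|\chi|$ are at least a fixed multiple of $|w|$ there. We choose $x>0$ on the half facing the Moon. The signed depth in an adjacent disk is $\pm\chi+O(\eta+|w|^2)$. This gives (i), and it shows that $\sigma$ is at least a fixed multiple of $|w|$. Now \eqref{eq:radial} completes (ii).
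\end{proof}

Let $E\le L_1+\epsilon\eta^2$. We define $\Omega^c$ to be the regularized closure of the following subset of $\{H\le E\}$. Outside the balls $B_i(b)$, take the points over $D_c$. Inside, take $B_1(b)\cap\{x\le0\}$ if $c=e$, and both sets $B_i(b)\cap\{x\ge0\}$ if $c=m$. The chamber $\M^c$ is the part of $\Omega^c$ in the level $E$. By Lemma~\ref{lem:radial}, it is compact, independent of $b$, invariant under $\Rev$, and bounded by the spheres $\Sp_i$ of the adjacent open necks.

\section{Index estimates by focal points}
\subsection{Counting focal points}
Let $K(u,z)$ be any Hamiltonian with two degrees of freedom and $K_{uu}>0$. Along an orbit segment, possibly constant, let $\Lambda_t$, $0\le t\le T$, be a Lagrangian plane carried by the linearized flow. Its number of focal points is
\[
\nu=\sum_{0<t\le T}\dim\big(\Lambda_t\cap\{\delta z=0\}\big).
\]
This number is nonnegative and additive. It is invariant under shears and point transformations. If $\Lambda_t$ contains the nonzero flow direction, it is tangent to the level, and $\nu$ is also invariant under time changes. The next facts are classical.

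\begin{lem}\label{lem:Sturm}
\begin{enumerate}
\item[(i)] Changing $\Lambda_0$ changes $\nu$ by at most $2$.
\item[(ii)] $\big|\pi\nu-\int_0^T\tr(K''|_{\Lambda_t})\,dt\big|<2\pi$.
\item[(iii)] A nonconstant closed orbit $P$ of \eqref{eq:LC} has $\rho(P)=\lim_{j\to\infty}\nu(P^j)/(2j)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the symplectic Sturm theorem \cite{Arn}. View $\delta u,\delta z$ as real vectors and form $\delta u+i\,\delta z\in\C^2$. An orthonormal basis of $\Lambda_t$ gives a unitary matrix $M_t$, and the linearized equation gives $\frac d{dt}\arg\det M_t=\tr(K''|_{\Lambda_t})$. Focal points are the times when an eigenvalue of $M_tM_t^T$ equals $1$. Since $K_{uu}>0$, the eigenvalues pass through $1$ counterclockwise. Their two arguments add up to $2\arg\det M_t$, which proves (ii).

For (iii), take the flow direction as the first basis vector. The second one then follows the transverse linearized flow, and $\arg\det M_t$ is its angle in the global frame defined by $\det_\C(X_K,\cdot)$.
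\end{proof}

By (ii), the count passes to smooth limits of Hamiltonians, segments and planes with an error of at most $4$. Call a forward orbit \emph{focusing} if $\nu$ is unbounded along it.

\begin{lem}\label{lem:period}
Let $\gamma_n$ be contractible periodic orbits in chambers, with $\rho(\gamma_n)\le1$. Suppose that, in Hill or Levi-Civita coordinates, their Hamiltonians converge smoothly near a focusing orbit $\gamma$, and that $\gamma_n(0)\to\gamma(0)$. Then a subsequence has bounded periods and converges to $\gamma$. This limit is either an equilibrium or a closed orbit with $\rho\le1$.
\end{lem}
\begin{proof}
Take an initial segment of $\gamma$ with $\nu\ge9$. For large $n$, the corresponding segment of $\gamma_n$ has $\nu\ge3$ for every choice of plane. If it were shorter than the period, we would get $\nu(\gamma_n^j)\ge3j$ and $\rho(\gamma_n)\ge\frac32$. So the periods are bounded. The rest follows from the continuity of flows and of rotation numbers.
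\end{proof}

\subsection{The limiting problems}
Index growth at a saddle-center was proved in \cite{GRS}, and the indices of the rotating Kepler problem were computed in \cite{AFFK}. What we need follows quickly from the count above.

\begin{lem}\label{lem:limits}
\begin{enumerate}
\item[(i)] A saddle-center is focusing.
\item[(ii)] In the bounded part of Hill's problem with $h\le-\frac92$, an orbit which stays away from the equilibria is focusing.
\item[(iii)] In the bounded part of the rotating Kepler problem with $h\le-\frac32$, every orbit is focusing, and every nonconstant contractible closed orbit has $\rho>1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\Lambda_t$ be spanned by the unstable eigenvector and a solution in the center plane. That solution changes sign after each half period, and so does the determinant of the two position components.

(ii) Take $\Lambda_t$ tangent to the level, and combine Theorem~\ref{thm:Hill} with Lemma~\ref{lem:Sturm}(ii).

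(iii) The Hamiltonian is the sum of the Kepler energy and the angular momentum $\ell=\hat q_1\hat p_2-\hat q_2\hat p_1$. The orbits are Kepler ellipses in the unit disk, seen in a frame which turns with unit speed. Their mean motion satisfies $\mathsf n\ge1$, with equality only at the equilibria on the unit circle.

Along a noncircular orbit without collisions, the Hamiltonian fields of the two integrals span an invariant Lagrangian plane containing the flow direction. Their position components are $\hat p$ and $i\hat q$, so the focal points are exactly the pericenters and apocenters. Thus a segment of physical duration $T$ has
\[
\nu=\mathsf nT/\pi+O(1),
\]
with an absolute error bound. These orbits are dense, so the formula extends to all orbits, including the equilibria. Hence all orbits are focusing, and closed ones have $\rho=\mathsf nT/(2\pi)$.

On a noncircular closed orbit the axis of the ellipse returns to its position, so $T\ge2\pi$ and $\rho\ge\mathsf n>1$. A contractible circular orbit makes an even number of turns with angular speed $\mathsf n\pm1$, so $\rho\ge2\mathsf n/(\mathsf n+1)>1$.
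\end{proof}

\subsection{The estimate in both chambers}
\begin{prop}\label{prop:index}
For small $\epsilon,\mu>0$ and every $E\le L_1+\epsilon\eta^2$, the only contractible periodic orbits with $\rho\le1$ in $\M^e$ and $\M^m$ are the Lyapunov orbits.
\end{prop}
\begin{proof}
Otherwise there are counterexamples $\gamma_n$ around one primary, with $\mu_n\to0$ and $\epsilon_n\to0$. We pass to subsequences freely.

Suppose that points of $\gamma_n$ approach a saddle-center in Hill coordinates. By Lemmas~\ref{lem:period} and~\ref{lem:limits}(i), the whole orbit converges to it. Then $\gamma_n$ lies in the normal form chart and covers a Lyapunov orbit, which is excluded. So all $\gamma_n$ avoid $B_1(b)\cup B_2(b)$ for some $b>0$.

Suppose that $h_n\to-\infty$. After the dilation $z\mapsto|h_n|^{-1/2}z$, the chamber is bounded and \eqref{eq:LC} converges smoothly to $\frac12|u|^2+4|z|^2-4m$. The level is then strictly convex, so $\rho>1$ by \cite[Section~3]{HWZ98}. Hence we may assume $h_n\to h\le-\frac32m$.

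On the Moon side, the limit points of $\gamma_n$ lie in the bounded part of Hill's problem and away from the equilibria. Lemmas~\ref{lem:period} and~\ref{lem:limits}(ii) give a closed orbit with $\rho\le1$, contrary to Theorem~\ref{thm:Hill}.

On the Earth side, the positions along $\gamma_n$ converge uniformly to a single point $q_*$ of the unit circle. Indeed, either they converge to $1$, or there is a limit point with $\hat q\ne1$. The limiting orbit through such a point never reaches $\hat q=1$. Lemmas~\ref{lem:period} and~\ref{lem:limits}(iii) then show that $\gamma_n$ converges to an equilibrium.

Along $\gamma_n$ we have $\partial_rU\ge c_1\eta$ by Lemma~\ref{lem:radial}, while $|r^{-1}\partial_\theta U|\le\mu/\eta^2+\mu\le4\eta$. The radial direction tends to $q_*$, so $\langle\nabla U,q_*\rangle>0$ along $\gamma_n$ for large $n$. But integrating \eqref{eq:motion} over a period gives $\oint\nabla U\,dt=0$.
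\end{proof}

\section{The contact form and the dividing spheres}
\subsection{Truncating a primitive}
Around each primary, use the primitive $\lambda_c=-(q-q_c)\cdot dp$ of $\omega_0$ from \cite{AFKP}. Its Liouville field is $r\partial_r$, and
\begin{equation}\label{eq:lambda}
\lambda_c(X)\ge r(\partial_rU-|v|).
\end{equation}
In Levi-Civita coordinates this field is $\frac12(u\partial_u+z\partial_z)$. It extends over the collisions and is transverse to the level there. In each neck, use the primitive
\[
\beta=2y\,dx+x\,dy+A\,d\vartheta,\qquad \beta(X)=F_I(2y^2+x^2)+F_AA>0\quad\text{for }w\ne0 .
\]

\begin{prop}\label{prop:alpha}
Given a small $a>0$, there is $b>0$ such that, for small $\epsilon,\mu$, the form $\omega_0$ has a primitive $\alpha$ on $\Omega^e\cup\Omega^m$ with the following properties. It equals $\eta^2\beta$ in $B_i(b)$, it equals $\lambda_c$ on $\Omega^c$ outside the balls $B_i(a)$, and $\alpha(X)>0$ except at $l_1,l_2$.
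\end{prop}
\begin{proof}
Work in Hill coordinates, on the side of $B_i(a)$ which belongs to the primary $c$. Put $\lambda=\eta^{-2}\lambda_c$ and $\kappa=d_c/\eta\ge1$. The coefficients of $\lambda$ are $O(\kappa)$. Hence
\[
\lambda-\beta=\kappa\,dg,\qquad |g|\le C|w|,
\]
with $C$ independent of $\mu$. Let $\tau=\delta(\frac a2-|w|)$. Since $|X|=O(|w|)$, we can fix $\delta>0$ so that $|d\tau(X)|\le\frac14c_0|w|$. Then fix $b<a/4$ with $Cb<\delta a/8$. By \eqref{eq:lambda} and Lemma~\ref{lem:radial}(ii),
\begin{equation}\label{eq:margin}
\lambda(X)\ge\tfrac12\kappa c_0|w|>\kappa|d\tau(X)|\qquad\text{on }\Omega^c\cap(B_i(a)\setminus B_i(b)).
\end{equation}

Consider the Lipschitz function $\operatorname{sgn}(g)\min\{|g|,\max(\tau,0)\}$ of $(g,\tau)\in\R^2$. Its gradient is $(1,0)$, $(0,\pm1)$ or $(0,0)$ almost everywhere. Let $\phi$ be its convolution with an even probability density supported within distance $\delta a/32$ of the origin, as in the usual regularized maximum. Then
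\[
\phi_g\ge0,\qquad |\phi_\tau|\le1-\phi_g .
\]
Moreover $\phi(g,\tau)=g$ on $B_i(b)$, and $\phi(g,\tau)=0$ near $\partial B_i(a)$. Define
\[
\eta^{-2}\alpha=\lambda-\kappa\,d\big(\phi(g,\tau)\big)=\phi_g\,\beta+(1-\phi_g)\lambda-\kappa\phi_\tau\,d\tau .
\]
This form has the required values on $B_i(b)$ and near $\partial B_i(a)$. In between,
\[
\eta^{-2}\alpha(X)\ge\phi_g\,\beta(X)+(1-\phi_g)\big(\lambda(X)-\kappa|d\tau(X)|\big)>0
\]
by \eqref{eq:margin}. Outside the balls, \eqref{eq:lambda} and Lemma~\ref{lem:radial}(ii) apply directly.
\end{proof}

For $E\ne L_1,L_2$, the form $\alpha$ is therefore a contact form on $\M^e\cup\M^m$. Its Reeb flow is a positive time change of the regularized flow.

\subsection{The contact structure}
Let $Y$ be the Liouville field of $\alpha$, so that $dH(Y)=\alpha(X)$.

\begin{lem}\label{lem:standard}
Let $E\ne L_1,L_2$, and suppose that $\M^c$ has $l$ boundary spheres. The backward flow of $Y$ identifies the interior of $\M^c$ with $(\RP^3,\xi_0)$ minus $l$ points. The closed chamber is contactomorphic to $(\RP^3,\xi_0)$ minus $l$ smooth open balls.
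\end{lem}
\begin{proof}
In $B_i(b)$ we have $Y=2y\partial_y-x\partial_x+A\partial_A$. Its unstable manifold at $l_i$ is $\{x=0\}$, and its stable manifold is the $x$-axis. Thus $\Omega^c$ is backward invariant, and so is the complement of the walls $\{x=0\}$. Away from the collisions and the saddle-centers, $H$ increases strictly along $Y$.

A backward orbit from the interior of the chamber cannot converge to $l_i$. So it eventually leaves the balls $B_i(a)$ for good, and it is then a ray in Levi-Civita coordinates. Conversely, the forward continuation of a ray either crosses the chamber exactly once or converges to some $l_i\in\Omega^c$. For each open neck, exactly one orbit in $\Omega^c$ does the latter. This gives a diffeomorphism onto the space of lines minus $l$ points. It is a contactomorphism because the flow of $Y$ rescales $\alpha$.

On $\Sp_i$ we have $\alpha=\eta^2A\,d\vartheta$. The characteristic foliation consists of the meridians between two nodes, so it is Morse--Smale. By \cite{Gir}, some contact vector field is transverse to $\Sp_i$. Cut off its contact Hamiltonian in a thin collar. The resulting flow maps the chamber onto the complement of open boundary collars. In $\RP^3$ these collars become neighborhoods of the punctures bounded by smooth spheres, and they are balls by Alexander's theorem.
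\end{proof}

\subsection{Holomorphic hemispheres}
\begin{lem}\label{lem:planes}
There is an adapted $J$ on $\R\times\M^1$ for which the hemispheres of each $\Sp_i$ are projections of embedded finite energy planes asymptotic to $P_i$.
\end{lem}
\begin{proof}
After scaling the $\R$-coordinate, we may take $\alpha=\beta$. On $\Sp_i$ we have $\beta=A\,d\vartheta$, and $A$ is a function of $y$ with $dA/dy=-yF_I/F_A$. On each hemisphere choose a function $f$ of $A$ with $df/dA>0$, equal to $A/2$ near the pole and to $-\log|y|$ near the equator. Define a complex structure by $j\partial_\vartheta=-A\partial_f$. Near the pole it is the standard structure in $\zeta$. The coordinate $\exp(\int df/A+i\vartheta)$ identifies the hemisphere with $\C$, and
\[
\beta\circ j=df .
\]
The projection along $X_\alpha$ maps the tangent planes of the hemisphere isomorphically onto $\ker\beta$. Transport $j$ by this map, and call the result $J$. It is compatible with $d\beta=dA\wedge d\vartheta$. By construction, the pair $(f,\text{inclusion})$ solves the Cauchy--Riemann equations. It has a positive end at $P_i$, and its energy is finite by Stokes' theorem.

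It remains to extend $J$ across the equator. The projection $\partial_\vartheta-AX_\alpha$ of $\partial_\vartheta$ vanishes there, so it equals $y\,e$ for a smooth section $e$ of $\ker\beta$. Since $d\beta(e,\partial_y)=F_I/F_A>0$, the pair $(e,\partial_y)$ is a positive frame. Near the equator $\partial_f=-y\partial_y$, so $Je=A\partial_y$, which is smooth. Finally, $J$ extends from the spheres to $\M^1$ because the space of compatible complex structures is contractible.
\end{proof}

\section{Retrograde orbits, connections and the proofs of the theorems}
\subsection{Retrograde orbits}
\begin{prop}\label{prop:retro}
For small $a,\epsilon,\mu$ and $L_1<E\le L_1+\epsilon\eta^2$, $E\ne L_2$, each chamber contains a retrograde orbit with self-linking number $-\frac12$ and a standard $2$-disk in its interior.
\end{prop}
\begin{proof}
We first shoot in the limiting problem \eqref{eq:limit}, at the critical energy. Write $\hat q=Re^{i\theta}$. Then
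\[
\dot\theta=1+\frac\ell{R^2},\qquad \dot\ell=-(m-k)\hat q_1\hat q_2,\qquad \frac d{dt}(\hat p_1+\hat q_2)=-m\hat q_1(R^{-3}-1).
\]
The last identity is Birkhoff's \cite{Bir}. Start at $\hat q=s\in(0,1)$ with vertical upward velocity, so that $\hat p_1+\hat q_2=0$. Let $\mathcal O$ be the set of $s$ for which the orbit passes through the open first quadrant to the positive imaginary axis without collision.

Let $s\in\mathcal O$. On arrival at the imaginary axis we have $\hat p_1+\hat q_2<0$, so $\ell=-\hat q_2\hat p_1>0$. Now $\ell$ is nonincreasing in the first quadrant and nondecreasing in the second. Hence $\ell>0$ and $\dot\theta>1$ until the orbit reaches the negative real axis, and there is no collision on the way. In particular $\mathcal O$ is open. It contains no $s$ near $1$, because there $\ell(0)=s(|\hat v|-s)<0$. In Levi-Civita coordinates, the arc ends at the first time when $\operatorname{Re}z=0$. At that time $\dot R$ has the sign of $\operatorname{Im}z'$, where $z'$ is the regularized velocity.

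As $s\to0$, the orbit rescaled by $1/s$ converges to a Kepler parabola. So $\mathcal O$ has a component $(0,s_*)$ with $s_*<1$. Moreover, for any $\delta>0$ the angle reaches $\pi-\delta$ in time $O(s^{3/2})$, and the rest of the arc takes time less than $\delta$. Thus the physical duration tends to $0$. The regularized duration does too, since the limiting orbit leaves $z=0$ at once. Hence the final velocity $z'$ is close to the initial one, which tends to $i\sqrt{8m}$. So $\dot R>0$ at the end of the arc when $s$ is small.

The orbit of $s_*$ has $\dot\theta\ge1$ while it is in the first quadrant, and $s_*\notin\mathcal O$. It must therefore collide, with a limiting angle $\theta_*\in(0,\frac\pi2]$. It crosses $z=0$ with $z'=-\sqrt{8m}\,e^{i\theta_*/2}$, transversally to $\operatorname{Re}z=0$ and with $\operatorname{Im}z'<0$. So $\dot R<0$ at the end of the arc when $s<s_*$ is near $s_*$.

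We obtain a compact interval of arcs in $0<R<1$, with $\dot\theta>1$, on which the final value of $\dot R$ changes sign. These properties persist for small $\epsilon$ and $\mu$. Hence some arc of the actual problem meets the real axis perpendicularly at both ends. Together with its image under $\Rev$, it forms a retrograde orbit $P_3$ with $\dot\theta>0$.

For small $a$, the region $R\le\max_{P_3}R$ misses the balls $B_i(a)$. So the map in Lemma~\ref{lem:standard} sends each point of $P_3$ to its own ray. Away from collisions, the rays are parametrized by $\theta$ and $\hat p=(p_r+ip_\theta)e^{i\theta}$, and $\xi_0=\ker(p_\theta\,d\theta-dp_r)$. A graph over $\theta$ is positively transverse exactly when $p_\theta>dp_r/d\theta$. This condition is convex. Linear interpolation is therefore a transverse isotopy from $P_3$ to the Hopf fiber $p_r=0$, $p_\theta=\frac12$. Extend it to a contact isotopy, carry the standard disk along, and move it off the punctures by a small contact isotopy.
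\end{proof}

\subsection{The Lyapunov actions}
\begin{lem}\label{lem:action}
For small $\epsilon,\mu$ and $L_2<E\le L_1+\epsilon\eta^2$, we have $\A(P_1)>\A(P_2)$.
\end{lem}
\begin{proof}
We have $\A(P_i)=2\pi\eta^2A_i(h,\eta)$, where the analytic function $A_i$ solves $F(0,A_i,\eta)=h$ in the $i$-th neck. Hill's problem is symmetric under $(\hat p,\hat q)\mapsto-(\hat p,\hat q)$, so $A_1(h,0)=A_2(h,0)$ for $h\ge-\frac92$. By \eqref{eq:critical}, $\partial_\eta(A_1-A_2)=2/F_A>0$ at $(h,\eta)=(-\frac92,0)$. This derivative stays positive nearby, and we integrate it in $\eta$.
\end{proof}

\subsection{Connections between Lyapunov orbits}
Fix $(\mu,E)$ and foliations of both chambers. Choose a plane asymptotic to $P_3^2$ in each chamber. Take $x_0>0$ so small that these planes miss the slabs $|x|\le x_0$ of the open necks.

On each side of a neck, the surface $|x|=x_0$ contains an \emph{incoming section} $xy<0$ and an \emph{outgoing section} $xy>0$. We use coordinates $(\vartheta,I)$ near their circles $I=0$, which are the local stable and unstable circles. An incoming orbit with $I<0$ returns to the same side, and one with $I>0$ crosses the neck. In both cases, integrating \eqref{eq:neck} gives the passage map
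\begin{equation}\label{eq:passage}
(\vartheta,I)\mapsto(\vartheta+\Delta(I),I),\qquad \Delta(I)=\frac{F_A}{F_I}\log\frac{\big(x_0+\sqrt{x_0^2+2I}\big)^2}{2|I|}.
\end{equation}
Here $F_A/F_I$ is a positive analytic function of $I$.

\begin{lem}\label{lem:spiral}
Let $\gamma$ and $\gamma'$ be analytic arcs, in an incoming and an outgoing section, each with an endpoint on $I=0$. Suppose that $I$ has the same nonzero sign on the rest of both arcs, and that the passage with this sign joins the two sections. Then the image of $\gamma$ meets $\gamma'$ transversally at infinitely many points.
\end{lem}
\begin{proof}
Near their endpoints, the arcs are graphs $\vartheta=f_1(I)$ and $\vartheta=f_2(I)$ of Puiseux series in $|I|$. So the $f_j$ are bounded and $If_j'(I)\to0$. Thus $f_1+\Delta-f_2$ tends to $+\infty$ with nonzero derivative, and it crosses every large multiple of $2\pi$.
\end{proof}

Let $N$ be a chamber or $\M^1$. A \emph{connection} in $N$ is an orbit in $N$ from a Lyapunov orbit $P$ to a Lyapunov orbit $P'$, possibly the same one. Carry a short arc of the unstable circle of $P$ along the connection to its final crossing of an incoming section of $P'$. We obtain an analytic \emph{arrival arc} through a point with $I=0$. The connection is \emph{flat} if $I$ vanishes identically on this arc. It is \emph{returning} if $I$ takes negative values arbitrarily near that point. A transverse connection is returning.

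A connection meets a compact part of a section only finitely often. So the points found in Lemma~\ref{lem:spiral} will always give infinitely many distinct connections.

\begin{lem}\label{lem:mirror}
If $N$ contains a returning connection from $P$, then it contains infinitely many transverse homoclinics to $P$.
\end{lem}
\begin{proof}
Let $\gamma\subset W^u(P)$ be a half of the arrival arc on which $I<0$. Then $\Rev\gamma\subset W^s(P)$ lies in the outgoing section on the same side. Apply Lemma~\ref{lem:spiral}. The past of $\gamma$, the passage and the future of $\Rev\gamma$ all lie in $N$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $N$ be a chamber and $P=P_1$. Alternatively, let $N=\M^1$ and $P=P_2$, provided that $E>L_2$ and $\M^1$ contains no heteroclinic orbit. Then one of the following holds.
\begin{enumerate}
\item[(a)] The flow carries the inward unstable circle of $P$, inside $N$, onto its inward stable circle.
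\item[(b)] $N$ contains infinitely many transverse homoclinics to $P$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that (b) fails. By Lemma~\ref{lem:mirror}, no connection in $N$ from $P$ is returning.

For each $P_j\subset\partial N$, the part $I\ge0$ of the incoming section in $N$ is a closed \emph{exit disk} of $d\alpha$-area $\A(P_j)$. Every orbit from outside the slab which leaves $N$ through $\Sp_j$, or converges to $P_j$, first meets this disk. Let $\Sigma$ be the union of the exit disks, the chosen planes in $N$ and, if $N=\M^1$, the open hemispheres of $\Sp_1$. Its components are disks transverse to the flow. It has finite area, and it is closed in the complement of the binding.

Let $C_0$ be the inward unstable circle of $P$. We define circles $C_1,C_2,\ldots\subset\Sigma$ by taking successive first hits, and we stop at an exit disk. Each point of $C_n$ does hit $\Sigma$ again. Otherwise its orbit would remain in one chamber and, by Lemma~\ref{lem:page}, converge to a Lyapunov orbit not in $\partial N$. This would be a heteroclinic in the case $N=\M^1$, which we have excluded. The first hit map is smooth on $C_n$. This is clear when the hit is an interior point of $\Sigma$. When it lies on the rim of an exit disk, the neighboring points of $C_n$ arrive with $I\ge0$, because the connection is not returning. Hence $C_{n+1}$ is an embedded circle in one component of $\Sigma$.

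The flow preserves $\int_{C_n}\alpha=\A(P)$, so $C_n$ bounds a disk of area $\A(P)$ in $\Sigma$. The circles are pairwise disjoint, since a point of $C_n$ has exactly $n-1$ earlier hits. Disjoint circles enclosing equal areas are not nested, so the disks are disjoint too. As $\Sigma$ has finite area, the process stops, and some $C_n$ lies in the exit disk of some $P_j$. Then $\A(P)\le\A(P_j)$. By Lemma~\ref{lem:action}, this forces $P_j=P$. The areas are then equal, so $C_n$ is the rim of the disk. This is (a).
\end{proof}

In case (a), the flow defines an analytic diffeomorphism $T$ from a neighborhood of the unstable circle to a neighborhood of the stable circle. It preserves actions, so it has degree $+1$. It also preserves $dA\wedge d\vartheta$. Therefore
\begin{equation}\label{eq:T}
T\text{ preserves the sign of $I$ and changes the lifted angle $\vartheta$ by a bounded amount.}
\end{equation}

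\begin{prop}\label{prop:chamber}
Statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:B} hold in each chamber $N$.
\end{prop}
\begin{proof}
In case (b) of Proposition~\ref{prop:dichotomy}, the Smale--Birkhoff theorem \cite{Sma} gives a horseshoe in any neighborhood of the union of $P_1$ and a transverse homoclinic. Its orbits enter and leave the neck on the side of $N$, so they never cross $\Sp_1$. Thus $N$ contains a compact invariant set of positive entropy and infinitely many periodic orbits.

In case (a) the branches coincide, and each point of the unstable circle lies on a different homoclinic. To find periodic orbits, start at the fixed point of $\Rev$ on the side of $N$ with $y=0$, $\vartheta=0$ and a small $I<0$. Its orbit leaves the neck, follows $T$, and comes back with some $I'<0$. By \eqref{eq:passage} and \eqref{eq:T}, it reaches $y=0$ again at the angle
\[
\tfrac12\Delta(I)+\tfrac12\Delta(I')+O(1).
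\]
This angle is continuous in $I$ and tends to $+\infty$ as $I\to0$. Whenever it lies in $\pi\Z$, the orbit meets the fixed set of $\Rev$ twice and is periodic. These orbits lie in $N$ and accumulate on $P_1$, so there are infinitely many.
\end{proof}

\begin{prop}\label{prop:hetero}
Statement \textup{(v)} of Theorem~\ref{thm:C} holds.
\end{prop}
\begin{proof}
By reversibility, it suffices to consider connections in $\M^1$ from $P_2$ to $P_1$. Let $\Gamma$ be one. Let $N$ be the chamber from which it finally arrives, and let $N'$ be the other chamber.

First, $\Gamma$ is not flat. Let $C^u$ be the inward unstable circle of $P_2$, and let $C^s$ be the stable circle of $P_1$ in $N$. The flat connections define an injective local diffeomorphism $G$ from an open subset of $C^u$ to $C^s$. Their Reeb flight time $t$ satisfies $dt=G^*\alpha-\alpha$. By injectivity, its total variation on a component is at most $\int_{C^u}|\alpha|+\int_{C^s}|\alpha|$. So an endpoint of the component also reaches $C^s$ in finite time within $\M^1$, and its connection is flat by analyticity. Thus the domain of $G$ is empty or all of $C^u$. The latter would give $\A(P_1)=\A(P_2)$, contrary to Lemma~\ref{lem:action}.

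Case (a) of Proposition~\ref{prop:dichotomy} cannot hold in $N$, because $\Gamma$ meets $C^s$ and does not come from $P_1$. So $N$ contains a transverse homoclinic to $P_1$. It gives an arc $\gamma'\subset W^s(P_1)$ in the outgoing section of $N$ which crosses $I=0$ transversally and whose future lies in $N$. If $\Gamma$ is returning, Lemma~\ref{lem:spiral} applied to its arrival arc and $\gamma'$ gives infinitely many transverse heteroclinics.

Otherwise a half $\gamma$ of the arrival arc has $I>0$ and passes into $N'$. If case (b) holds in $N'$, we apply Lemma~\ref{lem:spiral} there in the same way. If case (a) holds in $N'$, follow $\gamma$ through the neck, along $T$, and back through the neck. By \eqref{eq:passage} and \eqref{eq:T}, it reaches the outgoing section of $N$ as an analytic curve with $I\to0^+$ and $\vartheta\to+\infty$. Such a curve passes from one side of $\gamma'$ to the other at an isolated intersection. That point lies on a heteroclinic which arrives from $N$, and $I$ changes sign on its arrival arc. So this heteroclinic is returning, and the previous paragraph applies to it.
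\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The index bound is Proposition~\ref{prop:index}. By Lemma~\ref{lem:standard}, both subcritical components therefore carry dynamically convex Reeb flows on $(\RP^3,\xi_0)$. We quote two theorems about such flows. A periodic orbit with a $2$-disk and self-linking number $-\frac12$ binds a rational open book of disk-like global sections \cite[Corollary~1.8]{HS}. Two such orbits whose lifts to $S^3$ have linking number $1$ bind an open book of annulus-like global sections \cite[Theorem~1.17]{HSW}.

The first theorem gives (i), since Birkhoff's retrograde orbits are of this type \cite[Section~1.3]{LS25}. The orbit through a fixed point meets each page once. It is therefore a core of the solid torus complementary to $P_3$, and its lift links the lift of $P_3$ once. That lift has self-linking number $-1$ by \cite[Proposition~4.1]{Hry}. The second theorem now gives (ii). \qed

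\subsection{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}}
Fix $a$ as in Proposition~\ref{prop:retro}, then $b$ as in Proposition~\ref{prop:alpha}, and then $\epsilon$ and $\mu_*$ small enough for all the preceding results. Put $\epsilon_0=\epsilon/2$. Since $L_2-L_1=O(\eta^3)$, we may assume that $L_2+\epsilon_0\eta^2\le L_1+\epsilon\eta^2$.

By Proposition~\ref{prop:alpha} and Lemma~\ref{lem:standard}, each chamber is a contact manifold of the kind required in Theorem~\ref{thm:criterion}. Its three hypotheses are Lemma~\ref{lem:planes}, Proposition~\ref{prop:retro} and Proposition~\ref{prop:index}. The two resulting almost complex structures equal $J$ near $\Sp_1$, and both foliations have the hemispheres of $\Sp_1$ as leaves. Together they form a $3-2-3$ foliation if $E<L_2$, and a $3-2-3-2$ foliation if $E>L_2$.

Statements (i) and (ii) are Proposition~\ref{prop:chamber}, statement (iii) is Lemma~\ref{lem:action}, and statement (v) is Proposition~\ref{prop:hetero}. It remains to prove (iv). If $\M^1$ contains no heteroclinic, both cases of Proposition~\ref{prop:dichotomy} give infinitely many homoclinics to $P_2$. If it contains one, then (v) gives a transverse connection from $P_2$ to $P_1$. That connection is returning, and Lemma~\ref{lem:mirror} completes the proof. \qed

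\end{document}
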